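\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\Ab{\mathbb A}\def\Cb{\mathbb C}\def\Db{\mathbb D}\def\Eb{\mathbb E}
\def\Pb{\mathbb P}\def\Rb{\mathbb R}\def\Tb{\mathbb T}\def\Zb{\mathbb Z}
\def\Bc{\mathcal B}\def\Cc{\mathcal C}\def\Dc{\mathcal D}\def\Ec{\mathcal E}
\def\Hc{\mathcal H}\def\Pc{\mathcal P}\def\Sc{\mathcal S}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bE{\mathbf E}\def\bG{\mathbf G}
\def\bH{\mathbf H}\def\bK{\mathbf K}\def\bL{\mathbf L}\def\bN{\mathbf N}
\def\bS{\mathbf S}\def\bT{\mathbf T}\def\bV{\mathbf V}
\def\ba{\mathbf a}\def\bx{\mathbf x}\def\by{\mathbf y}\def\m{\mathfrak m}
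\def\d{\mathrm d}\def\i{\mathrm i}\def\id{\mathrm{id}}\def\eps{\varepsilon}
\def\la{\langle}\def\ra{\rangle}\def\wt{\widetilde}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Segal's semigroup and Virasoro structure in Compactified Imaginary
Liouville Theory in the sharp range $\beta^2<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compactified Imaginary Liouville Theory (CILT) assigns an operator $\bT_f$ to each
annulus in Segal's semigroup. Xiao and Xie studied these operators for $\beta^2<2$,
the range in which the imaginary Gaussian Multiplicative Chaos exists. We show that,
for $\mu\ne0$, the operators $\bT_f$ are bounded on the state space if and only if
$\beta^2<3$. This raises the bound on the central charge from $-2$ to $\frac12$,
and no counterterm is needed. Throughout this range, $f\mapsto\bT_f$ is a semigroup
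homomorphism which is smooth in trace norm, and the Feynman--Kac formula holds for
every Markovian vector field, without a coercivity condition. We also prove the
commutation relations of the interacting Virasoro generators on a common invariant
dense domain. The main estimate integrates out the field inside the annulus and
then compares the result with a chaos of smaller parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

Compactified Imaginary Liouville Theory (CILT) describes a random map $\phi$ from a
surface $(\Sigma,g)$ to the circle $\Tb_R=\Rb/2\pi R\Zb$, weighted by the action
\[
S_{\rm L}(\phi)=\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+\i QK_g\phi\big)\,\d v_g
+\mu\int_\Sigma e^{\i\beta\phi}\,\d v_g,\qquad Q=\frac\beta2-\frac2\beta .
\]
Its central charge is $c_{\rm L}=1-6Q^2$. Guillarmou, Kupiainen and Rhodes
\cite{GKR} constructed it for $\beta^2<2$, that is, for $c_{\rm L}<-2$. This is the
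range in which the imaginary Gaussian Multiplicative Chaos (GMC) $M_\beta$ exists
\cite{LRV15,JSW}, and the non-compactified theory is subject to the same restriction
\cite{CU}. Going beyond it is proposed as a problem in \cite[Section 2]{GKR}. The
question matters for the conjectured link with loop models, because the loop weight
$-2\cos(\pi\beta^2/4)$ is negative for $\beta^2<2$. Percolation corresponds to
$\beta^2=\frac83$ and the FK--Ising model to $\beta^2=3$.

In this paper, we find the exact range of $\beta$ in which CILT quantizes Segal's
semigroup of annuli \cite{Segal,Neretin} on its state space. We fix $\mu\in\Cb$,
$R>0$ and $\beta\in\Rb\setminus\{0\}$ with $\beta R\in\Zb$. The further condition
$QR\in\Zb$ of \cite{GKR} is not needed.

The state space $\Hc$ is the $L^2$ space of boundary fields
$\wt\varphi^k=c+\varphi+kR\theta$. Here $c\in\Tb_R$, $k\in\Zb$, and $\varphi$ is the
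mean-zero Gaussian Free Field (GFF) on the unit circle $\Tb$. Let $\Db$ be the closed
unit disk. Segal's semigroup $\Sc$ consists of the holomorphic embeddings
$f:\Db\to\Db^\circ$ with $f(0)=0$, and $f$ defines the annulus
$\Ab_f=\Db\setminus f(\Db^\circ)$. Put $\phi=c+P\varphi+kR\arg+X_\Db$, where $P$ is
the harmonic extension and $X_\Db$ is the Dirichlet GFF. Following the real case
\cite{BGKRV,BGKR}, Xiao and Xie \cite{XX} consider
\begin{equation}\label{Tf}
(\bT_fF)(\wt\varphi^k)=|f'(0)|^{\frac{R^2k^2-Q^2}2}\,
\Eb\Big[F\Big(\phi\circ f|_\Tb+\i Q\log\tfrac{|f'|}{|f|}\big|_\Tb\Big)\,
e^{-\mu\int_{\Ab_f}|x|^{\beta Q}M_\beta(\phi,\d x)}\Big],
\end{equation}
with the expectation taken over $X_\Db$. A superscript $0$ will indicate the case
$\mu=0$. The Virasoro generators are
\begin{equation}\label{Ln}
\bL_n=\bL_n^0+\tfrac\mu2\bV_n,\qquad \wt\bL_n=\wt\bL^0_n+\tfrac\mu2\bV_{-n},\qquad
\bV_n=e^{\i\beta c}\int_0^{2\pi}e^{\i(\beta Rk+n)\theta}\,
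\wick{e^{\i\beta\varphi(\theta)}}\,\d\theta .
\end{equation}
To a holomorphic vector field $v(z)\partial_z$ on $\Db$ with
$v=-\sum_{n\ge0}v_nz^{n+1}$ one attaches
\[
\bH_v=\sum_{n\geq0}\big(v_n\bL_n+\overline{v_n}\,\wt\bL_n\big).
\]
The Hamiltonian is $\bH=\bH_{-z}$. The field $v$ is \emph{Markovian} if
$\Re(\bar zv(z))<0$ on $\Tb$. Its flow $f_t$ then lies in $\Sc$ for $t>0$.

For $\beta^2<2$, Theorems 1.1 and 1.2 of \cite{XX} show that $f\mapsto\bT_f$ is a
representation by bounded operators, proportional to Segal's amplitudes, and that it
is differentiable on the form domain of $\bH^0$. They also give
$\bT_{f_t}=e^{-t\bH_v}$ under the coercivity condition
\begin{equation}\label{coer}
\Re v_0>|\Im v_0|+2K\sum_{n\ge1}n^2|v_n|+1,
\end{equation}
where $K$ is a constant. As far as we know, these are the best results to date. Their
proofs use the exponential moments of $M_\beta$ and the boundedness of $\bV_n$ as a
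form relative to $\bH^0$. For $\beta^2\geq2$ the chaos does not exist, and the range of
$\bT_f$ leaves the form domain (Remark \ref{rem:form}).

The objects above can nevertheless be defined for every $\beta$. Let $\Pc\subset\Hc$
be the span of the eigenvectors of $\bH^0$, and let $\Pc^*\supset\Hc$ be the space of
all antilinear forms on $\Pc$. In \eqref{Tf}, replace $M_\beta$ by
$\eps^{-\beta^2/2}e^{\i\beta\phi_\eps(x)}\d x$, where $\phi_\eps$ is the circle
average and $x$ is kept at distance more than $\eps$ from $\partial\Ab_f$. The matrix
elements between vectors of $\Pc$ converge as $\eps\to0$ (Lemma \ref{lem:CG}), and
this defines $\bT_f:\Pc\to\Pc^*$. Similarly $\bV_n$ maps $\Pc$ to $\Pc^*$. On other
vectors we set $\bV_nu=\lim_{\eps\downarrow0}\bV_ne^{-\eps\bH^0}u$ when the limit
exists in $\Pc^*$; see \eqref{abel}. For $\beta^2<2$ these definitions agree with
those of \cite{XX}.

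Our first result is the following.

\begin{thm}\label{main}\mbox{}
\begin{enumerate}[label=\emph{(\arabic*)}]
\item Let $\beta^2<3$. For every $f\in\Sc$, $\bT_f$ extends to a trace class operator
on $\Hc$, and $\bT_{f_1}\bT_{f_2}=\bT_{f_1\circ f_2}$ for $f_1,f_2\in\Sc$.
\item \emph{(\textbf{Sharpness})} Let $\beta^2\ge3$ and $\mu\ne0$. Then
$\bT_f\mathbf 1_{k=0}\notin\Hc$ for every $f\in\Sc$.
\item \emph{(\textbf{Feynman--Kac formula})} Let $\beta^2<3$. Then
$\Dc:=\bigcup_{f\in\Sc}\bT_f\Hc$ is a dense subspace of $\Hc$. For every Markovian
$v$, with flow $f_t$, the operator $\bH_v$ maps $\Dc$ to itself and is closable. The
closure of $-\bH_v$ generates a strongly continuous analytic semigroup, and
\[
e^{-t\bH_v}=\bT_{f_t},\qquad t>0 .
\]
Moreover, $\|\bT_{f_t}-\bT^0_{f_t}\|=O(t^\kappa)$ as $t\to0$ for every
$\kappa<\frac12\min(1,3-\beta^2)$.
\end{enumerate}
\end{thm}

Since \eqref{coer} is not assumed, item (3) is new for $\beta^2<2$ as well; see
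Remark \ref{rem:comp}. The relation with amplitudes is discussed in
Remark \ref{rem:ampl}.

Our second result concerns the dependence on $f$. Let $\Bc_\eps$ be the Banach space
of bounded holomorphic functions on $(1+\eps)\Db^\circ$ that vanish at $0$, viewed as
a real space. The set $\Sc\cap\Bc_\eps$ is open in $\Bc_\eps$.

\begin{thm}\label{smooth}
Let $\beta^2<3$ and $\eps>0$. The map $f\mapsto\bT_f$ is $C^\infty$, in the sense of
Fr\'echet, from $\Sc\cap\Bc_\eps$ to the trace class operators. Its differential
satisfies $D_v\bT_f=-\bT_f\bH_{v/f'}$ on $\Dc$.
\end{thm}

The commutation relations of the operators \eqref{Ln} for $\mu\neq0$ are left to
future work in \cite[Section 4.2]{XX}. We prove them in the whole range.

\begin{thm}[\textbf{Virasoro relations}]\label{vir}
Let $\beta^2<3$. For all $n\in\Zb$, the operators $\bL_n,\wt\bL_n$ are defined on
$\Dc$ and preserve it. On $\Dc$,
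\[
[\bL_m,\bL_n]=(m-n)\bL_{m+n}+\frac{c_{\rm L}}{12}(m^3-m)\mathbf 1_{m+n=0},\qquad
[\bL_m,\wt\bL_n]=0,
\]
and the $\wt\bL_n$ satisfy the first relation too.
\end{thm}

Chiral deformations of Virasoro generators by screening currents were studied
algebraically in \cite{FFHST}. We treat only annuli, so we do not extend the Ward
identities on general surfaces \cite[Theorem 1.3]{XX} or the boundary theory.

Let us explain where the threshold $3$ comes from. Expand \eqref{Tf} in $\mu$ and
condition on the field on the two boundary curves. The charges all have the same
sign, so their interaction through the Dirichlet Green's function is repulsive and can
be dropped from an upper bound. We can then lower $\beta$ to some $\gamma$ with
$\gamma^2<2$, at the cost of a weight
$\operatorname{dist}(x,\partial\Ab_f)^{-(\beta^2-\gamma^2)/2}$. The chaos $M_\gamma$
has exponential moments against $L^2$ weights, and this weight is in $L^2$ exactly when
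$\beta^2<\gamma^2+1$. Applying the argument to a long chain of annuli gives a bound on
the operator norm which stays uniform for thin annuli.

Several ingredients are borrowed. Comparison of Coulomb gases by conditioning goes
back to Fr\"ohlich \cite{Fro}. The martingale bound on the chaos is that of Lacoin,
Rhodes and Vargas \cite{LRV23}, also used in \cite{GKR,XX}. Condition \eqref{coer} is
removed by a quantum energy inequality \cite{FE,FH}, a tool that Henriques and Tener
\cite{HT} use for unitary representations of the semigroup of annuli. Analyticity comes
from a criterion of Kato \cite{Kato}.

\subsection*{Organization of the paper}
Section \ref{s:back} fixes the notation. Section \ref{s:quant} constructs $\bT_f$ and
proves the semigroup law and sharpness. Section \ref{s:FK} treats the generators,
first for the free field and then with the potential, and completes the proof of
Theorem \ref{main}. Theorems \ref{smooth} and \ref{vir} are proved in Sections
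\ref{s:diff} and \ref{s:vir}. The main estimate is proved in Appendix \ref{s:app},
which depends only on Section \ref{s:back}.

\section{Background and notations}\label{s:back}

A map is holomorphic on $\Db$ if it is so on a neighborhood of $\Db$. Constants may
depend on $\beta$ and $R$. A superscript $\dagger$ means that $(\mu,\beta,Q)$ is
replaced by $(\bar\mu,-\beta,-Q)$.

\paragraph{The free field.}
Write $\varphi=\sum_{n\ne0}\varphi_ne^{\i n\theta}$ with
$\varphi_{-n}=\overline{\varphi_n}$. The $\varphi_n$, $n>0$, are independent complex
Gaussians with $\Eb|\varphi_n|^2=\frac1{2n}$. Let $\m=\d c\,\d\varphi$, with $c$ in
$\Rb$ or in $\Tb_R$. Then $\Hc=\bigoplus_{k\in\Zb}\Hc_k$, where each $\Hc_k$ is a copy
of $L^2(\m)$ with $c\in\Tb_R$. Put $\partial_0=\partial_c$,
$\partial_n=\partial_{\varphi_n}$ and, for $n\neq0$,
\[
\bA_n=\tfrac\i2(\partial_n+2n\varphi_{-n}\mathbf 1_{n<0}),\quad
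\wt\bA_n=\tfrac\i2(\partial_{-n}+2n\varphi_n\mathbf 1_{n<0}),\quad
\bA_0=\tfrac{\i\partial_c-Q-Rk}2,\quad \wt\bA_0=\tfrac{\i\partial_c-Q+Rk}2 .
\]
Then $\bA_n^*=\bA_{-n}$ and $[\bA_n,\bA_m]=\frac n2\mathbf 1_{n+m=0}$. The same holds
for the $\wt\bA_n$, which commute with the $\bA_n$. The operators
\[
\bL_n^0=(n+1)Q\bA_n+\sum_{m\in\Zb}\wick{\bA_{n-m}\bA_m}
\]
and their analogs $\wt\bL_n^0$ satisfy the relations of Theorem \ref{vir}, and
$(\bL^0_n)^*=\bL^{0\dagger}_{-n}$.

For $\alpha\in R^{-1}\Zb$, the \emph{sector} $(\alpha,k)$ consists of the functions
$e^{\i\alpha c}F(\varphi)$ in $\Hc_k$. On it,
$\bH^0=\frac12(\alpha^2+R^2k^2-Q^2)+\bN$, where
$\bN=2\sum_{n>0}(\bA_{-n}\bA_n+\wt\bA_{-n}\wt\bA_n)$ is the \emph{level}. The vectors
of level at most $m$ in a sector are the polynomials of degree at most $m$, if
$\varphi_n$ is given degree $|n|$. These finite-dimensional spaces span $\Pc$. By the
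usual bound on the number of partitions, $\bH^0$ has at most $e^{C\sqrt\lambda}$
eigenvalues below $\lambda\ge1$, counted with multiplicity. With
$\Lambda=\bH^0+1+Q^2/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{formbound}
|\la\bL_n^0F,G\ra|+|\la\wt\bL_n^0F,G\ra|\le
C(1+|n|)\|\Lambda^{1/2}F\|\,\|\Lambda^{1/2}G\|,\qquad F,G\in\Pc .
\end{equation}
This is \cite[Lemma 4.3]{XX}, where the value of $Q\in\Rb$ plays no role.

An element of $\Pc^*$ is a formal sum $u=\sum_\lambda u_\lambda$ over the eigenspaces
of $\bH^0$. Limits, integrals and derivatives in $\Pc^*$ are taken after pairing with
$G\in\Pc$. The operators $\bL_n^0,\wt\bL_n^0$ act on $\Pc^*$ by duality.

\paragraph{Vertex operators.}
For $\bx=(x_1,\dots,x_s)\in(\Cb^*)^s$, define $\bV(\bx):\Pc\to\Pc^*$ on the sector
$(\alpha,k)$ by
\begin{multline}\label{V}
\bV(\bx)=e^{\i s\beta c}\prod_{i<j}|x_i-x_j|^{\beta^2}
\prod_j|x_j|^{\beta(\alpha+Q)}e^{\i\beta Rk\arg x_j}\\
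\times\exp\Big(-\beta\sum_j\sum_{n>0}\frac{\bA_{-n}x_j^n+\wt\bA_{-n}\bar x_j^n}n\Big)
\exp\Big(\beta\sum_j\sum_{n>0}\frac{\bA_nx_j^{-n}+\wt\bA_n\bar x_j^{-n}}n\Big).
\end{multline}
It sends the sector $(\alpha,k)$ to the sector $(\alpha+s\beta,k)$. Each matrix element
is $\prod_{i<j}|x_i-x_j|^{\beta^2}$ times a smooth symmetric function on $(\Cb^*)^s$.
We use the following standard identities \cite{DF,TK}:
\begin{gather}
\bV(y)\bV(\bx)=\bV(y,\bx)\quad\text{if }|y|>\max_j|x_j|,\label{prod}\\
r^{\bH^0}\bV(\bx)=r^{2s}\bV(r\bx)r^{\bH^0}\quad(r>0),\qquad
\bV(\bx)^*=\prod_j|x_j|^{-4}\,\bV^\dagger(1/\bar\bx),\label{scale}\\
[\bL_n^0,\bV(\bx)]=\sum_j\partial_{x_j}\big(x_j^{n+1}\bV(\bx)\big),\qquad
[\wt\bL_n^0,\bV(\bx)]=\sum_j\partial_{\bar x_j}\big(\bar x_j^{n+1}\bV(\bx)\big).
\label{prim}
\end{gather}
In \eqref{prod}, the sum over intermediate states is the binomial expansion of
$\prod_j|1-x_j/y|^{\beta^2}$ and converges locally uniformly. The identities
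\eqref{scale} are read off from \eqref{V}, using $\beta Q=\beta^2/2-2$. In \eqref{prim}
the points are distinct. It follows from $[\bA_n,\bV(x)]=-\frac\beta2x^n\bV(x)$, the
relation $\frac\beta2(\frac\beta2-Q)=1$, and \eqref{prod}.

The operator in \eqref{Ln} is
$\bV_n=\int_0^{2\pi}e^{\i n\theta}\bV(e^{\i\theta})\,\d\theta$. For $u\in\Pc^*$ we put
\begin{equation}\label{abel}
\la\bV_nu,G\ra=\lim_{\eps\downarrow0}\sum_\lambda e^{-\eps\lambda}\la\bV_nu_\lambda,G\ra,
\end{equation}
provided that the series and the limit converge for every $G\in\Pc$. For a compact set
$A\subset\Cb^*$ and a finite list $\by$ of points of $\Cb^*$, let
\[
\bE_A[\by]=\sum_{s\ge0}\frac{(-\mu)^s}{s!}\int_{A^s}\bV(\by,\bx)\,\d\bx:\Pc\to\Pc^* .
\]
We write $\bE_A$ if $\by$ is empty. Only finitely many $s$ contribute to a given matrix
element, so this makes sense for every $\beta$.

\paragraph{The cylinder.}
When $\varphi$ is sampled from $\d\varphi$, we have
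\[
\phi_\tau(\theta):=(c+P\varphi+X_\Db)(e^{-\tau+\i\theta})=c+B_\tau+Y(\tau,\theta).
\]
Here $B$ is a standard Brownian motion, and $Y$ is an independent Gaussian field with
covariance $\sum_{n\ge1}\frac1ne^{-n|\tau-\tau'|}\cos n(\theta-\theta')$. The Markov
process $(\phi_\tau)$ is reversible with respect to $\m$.

Let $\Cc_\ell=(0,\ell)\times\Rb/2\pi\Zb$. Let $G$ be its Dirichlet Green's function,
and define $\rho$ by $G(x,y)=-\log|x-y|+\log\rho(x)+o(1)$ as $y\to x$. Then $G\ge0$,
and comparison with a disk gives
\[
\rho(x)\ge\delta(x):=\min(\tau,\ell-\tau,1),\qquad x=(\tau,\theta).
\]
Let $h$ be the harmonic function on $\Cc_\ell$ with boundary values $\phi_0,\phi_\ell$.
For a bounded function $\omega$ with compact support in $\Cc_\ell$, set
\begin{equation}\label{Z}
Z(\bx)=e^{-\beta^2\sum_{i<j}G(x_i,x_j)}\prod_j\rho(x_j)^{-\frac{\beta^2}2}e^{\i\beta h(x_j)},
\qquad Z[\omega]=\sum_{s\ge0}\frac1{s!}\int Z(\bx)\prod_j\omega(x_j)\,\d\bx .
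\end{equation}
These are bounded functions of $(\phi_0,\phi_\ell)$, invariant under
$c\mapsto c+2\pi R$. Any function $\Xi$ with these two properties defines an operator
$\bK[\Xi]F(\phi_0)=\Eb[F(\phi_\ell)\Xi\mid\phi_0]$ on $\Hc_0$, of norm at most
$\sup|\Xi|$.

When $\beta^2<3$, we fix $\gamma>0$ such that
\begin{equation}\label{gamma}
\gamma^2\le\beta^2,\qquad\beta^2-1<\gamma^2<2,\qquad\text{and put}\quad
a=\tfrac12(\beta^2-\gamma^2)\in[0,\tfrac12).
\end{equation}
Our main estimate is the following; see Appendix \ref{s:app} for the proof.

\begin{prop}\label{key}
Let $\beta^2<3$. There is a constant $C$, depending only on $\gamma$, such that for all
$\ell>0$ and all $\omega$ as above,
\[
\big\|\bK[\,|Z[\omega]|\,]\big\|\le
\exp\Big(2\ell+C\int_{\Cc_\ell}|\omega|^2\delta^{-2a}\Big).
\]
\end{prop}

\section{Quantization of Segal's semigroup}\label{s:quant}

Let $\Ec\supset\Pc$ be the span of the functions $e^{\i\alpha c}p(\varphi)e^{l(\varphi)}$
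in the spaces $\Hc_k$. Here $l$ is a linear functional with smooth complex kernel, and
$p$ is a polynomial in such functionals. For distinct points
$x_1,\dots,x_s\in\Ab_f^\circ$ and $F\in\Ec$, define
\begin{equation}\label{Tx}
\bT_f(\bx)F=|f'(0)|^{\frac{R^2k^2-Q^2}2}\,
\Eb\Big[F\Big(\phi\circ f|_\Tb+\i Q\log\tfrac{|f'|}{|f|}\big|_\Tb\Big)
\prod_j|x_j|^{\beta Q}\eps^{-\frac{\beta^2}2}e^{\i\beta\phi_\eps(x_j)}\Big].
\end{equation}
By the mean value property, this does not depend on $\eps$ once $\eps$ is small.
Gaussian integration shows that $\bT_f(\bx)$ preserves $\Ec$.

For $s=0$ we recover $\bT_f^0$. Since $f(0)=0$, the $n$-th mode of $P\varphi\circ f$
involves only the $\varphi_m$ with $|m|\le|n|$. Hence $\bT^0_f$ preserves the vectors of
level at most $m$ in each sector. Its matrix there is a smooth function of finitely many
Taylor coefficients of $f$. Indeed, this is true of each Fourier coefficient of the
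covariance
\begin{equation}\label{cov}
G_\Db(f(z),f(z'))=\log|1-f(z)\overline{f(z')}|-\log\Big|\frac{f(z)-f(z')}{z-z'}\Big|
-\log|z-z'| .
\end{equation}

\begin{lem}\label{lem:CG}
For every $\beta$, we have $\bT_f(\bx)=\bV(\bx)\bT_f^0$ on $\Pc$. The regularized matrix
elements of \eqref{Tf} converge, and the limit is $\bT_f=\bE_{\Ab_f}\bT_f^0$.
\end{lem}

\begin{proof}
By the Cameron--Martin formula, we may shift $X_\Db$ by $\i\beta\sum_jG_\Db(x_j,\cdot)$
inside $F$ and replace the product in \eqref{Tx} by
\[
\prod_{i<j}|x_i-x_j|^{\beta^2}\prod_j|x_j|^{\beta Q}e^{\i\beta(c+kR\arg x_j)}\
\wick{e^{\i\beta\sum_jP\varphi(x_j)}} .
\]
The shift is harmonic on $f(\Db)$, so a function $F\in\Pc$ sees only finitely many of
its Taylor coefficients at $0$. Near $0$,
\[
G_\Db(x,z)=-\log|x|+\Re\sum_{n>0}\frac{x^{-n}-\bar x^n}{n}\,z^n .
\]
Each point $x$ therefore acts on $\bT_f^0F$, in the sector $(\alpha,k)$, by the
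translation operator
\[
|x|^{\alpha\beta}\exp\Big(\beta\sum_{n>0}
\frac{(x^{-n}-\bar x^n)\bA_n+(\bar x^{-n}-x^n)\wt\bA_n}n\Big).
\]
Insert $\varphi_n=\frac\i n(\bA_{-n}-\wt\bA_n)$ in the Wick exponential. Its annihilation
part cancels the terms $\bar x^n\bA_n$ and $x^n\wt\bA_n$, and we obtain \eqref{V}.

Now expand the regularized exponential in \eqref{Tf}. The integral over $c$ leaves
finitely many orders in $\mu$. For overlapping circles, the only change in the
computation above is that $\log|x_i-x_j|$ is replaced by its average over the two
circles, which is at most $\log2$. Dominated convergence concludes the proof.
\end{proof}

For $\beta^2<2$, the moments of $M_\beta$ are given by the same integrals. Thus $\bT_f$
is then the operator of \cite{XX}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
The component of $\bT_f\mathbf 1_{k=0}$ in the sector $(\beta,0)$ is a nonzero multiple
of $u=e^{\i\beta c}\int_{\Ab_f}|x|^{\beta Q}\,\wick{e^{\i\beta P\varphi(x)}}\,\d x$. For
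$r<1$,
\begin{equation}\label{first}
\|r^\bN u\|^2=2\pi R\iint_{\Ab_f^2}|xy|^{\beta Q}\,|1-r^2x\bar y|^{-\beta^2}\,\d x\,\d y .
\end{equation}
If $u\in\Hc$, Fatou's lemma shows that the integral is finite for $r=1$. Let $d,d'$ be
the distances from $x,y$ to $\Tb$, and restrict to $|\arg(x/y)|\le d+d'$. We find that
$(d+d')^{1-\beta^2}$ is integrable near $d=d'=0$. This forces $\beta^2<3$.
\end{proof}

\begin{remark}\label{rem:form}
If $f$ is a dilation, expanding \eqref{first} shows that the component of $u$ of level
$2n$ has squared norm comparable to $n^{\beta^2-4}$. So $u$ lies outside the form domain
of $\bH^0$ as soon as $\beta^2\ge2$.
\end{remark}

We next reduce $\Ab_f$ to a cylinder. Let $\Psi(\tau,\theta)$ be the image of
$e^{-\tau+\i\theta}$ under a biholomorphism from $\{e^{-\ell}\le|z|\le1\}$ to $\Ab_f$
preserving $\Tb$. Let $|\Psi'|$ be the scale factor of $\Psi:\Cc_\ell\to\Ab_f^\circ$.
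The map $\Psi$ is analytic up to the boundary. Let $\chi$ be the continuous function on
$\Db$ that vanishes on $\Tb$, is harmonic in $\Ab_f^\circ$, and satisfies
$\chi(f(z))=\log|zf'(z)/f(z)|$ for $z\in\Db$. Put
\[
\eta=\log(|\Psi'|/|\Psi|)-\chi\circ\Psi,
\]
a bounded function on $\Cc_\ell$.

\begin{lem}\label{lem:fact}
There are $C_f>0$, $b\in\Rb$, and unitary operators $U_1,U_2$ on each $\Hc_k$, such that
on $\Ec\cap\Hc_k$, for all distinct $x_j=(\tau_j,\theta_j)\in\Cc_\ell$,
\[
\bT_f(\Psi(\bx))\prod_j|\Psi'(x_j)|^2=C_f\,e^{-\frac{R^2k^2\ell}2}
\prod_je^{\i\beta Rk\theta_j-\beta Q\eta(x_j)}\;U_1^*\,\bK[e^{\i bB_\ell}Z(\bx)]\,U_2 .
\]
The numbers $C_f,b$ do not depend on $k$. For $f=e^{-\ell}\id$, one can take
$C_f=e^{\ell Q^2/2}$, $b=0$, $\eta=0$ and $U_1=U_2=1$.
\end{lem}

\begin{proof}
For $f=e^{-\ell}\id$, this is the domain Markov property. In general we proceed in three
steps. Throughout the proof, constants are independent of $k$.

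\emph{Step 1: the imaginary shift.} Let $N$ be the Gaussian variable with
$\Eb[NX_\Db]=\chi$. Since $\chi$ is harmonic off $f(\Tb)$, $N$ is a linear functional of
$\xi=X_\Db\circ f|_\Tb$ with smooth kernel. The shift in \eqref{Tx} is
$\i Q\chi\circ f$. By the Cameron--Martin formula, we may remove it if we insert the
factor
\[
e^{\frac{Q^2}2\Eb[N^2]}\,e^{\i QN}\prod_je^{\beta Q\chi(\Psi(x_j))}.
\]

\emph{Step 2: the law of the boundary values.} Fix a branch of
$\vartheta=\Im\log(f(z)/z)$. Let $\psi_1=c+\varphi$ and
$\psi_2=P\psi_1\circ f+kR\vartheta+\xi$, so that $\phi|_\Tb=\psi_1+kR\theta$ and
$\phi\circ f|_\Tb=\psi_2+kR\theta$. The boundary values of the single-valued field
$\phi\circ\Psi-kR\theta$ are
\[
\psi_j'=\psi_j\circ\sigma_j+kR(\sigma_j-\id),\qquad j=1,2,
\]
where $\sigma_1,\sigma_2$ are lifts of analytic diffeomorphisms of the circle.

Energies will be normalized as $\frac1{2\pi}\int|du|^2$. For smooth data, let $I(\psi)$
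be the energy of $P\psi$, so that $\m$ has formal density $e^{-I}$. Let
$I_f(\psi_1,\psi_2)$ be the energy of the multivalued harmonic function on $\Ab_f$ with
the above boundary values of $\phi$. Set $q_j=I(\psi_j')-I(\psi_j)$ and
$q_f=I_f-I(\psi_1)-I(\psi_2)$. Let $q_\ell$ denote $q_f$ for $f=e^{-\ell}\id$ and $k=0$.
Conformal invariance of the energy gives
\begin{equation}\label{qf}
q_f(\psi_1,\psi_2)=q_\ell(\psi_1',\psi_2')+R^2k^2\ell+q_1+q_2 .
\end{equation}
All these polynomials of degree two have smooth kernels, so they extend continuously to
distributions. For $q_\ell$, the Fourier coefficients decay exponentially. For $q_j$,
write $I$ as the logarithmic energy of $\partial_\theta\psi$, and use that
$\log\big|(e^{\i\sigma_j(\theta)}-e^{\i\sigma_j(\theta')})/(e^{\i\theta}-e^{\i\theta'})\big|$
is smooth.

We use an elementary Gaussian fact, proved by diagonalizing and completing the square.
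Let $q$ be such a polynomial in one field, and suppose that the quadratic part of $2I+q$
is positive definite. Then $e^{-q/2}\m$ equals $Ce^{-\frac12\min(2I+q)}$ times the
Gaussian probability measure of formal density $e^{-(2I+q)/2}$, and $C$ depends only on
the quadratic part. The same holds modulo constants if $q$ does not depend on $c$.

The map $\psi_j\mapsto\psi'_j$ commutes with adding constants, and $\min I(\psi_j')=0$.
The Gaussian fact, modulo constants, therefore gives
\begin{equation}\label{jac}
\m(\d\psi_j')=J_je^{-q_j}\m(\d\psi_j)
\end{equation}
for constants $J_j>0$.

Next, let $u_\xi$ vanish on $\Tb$, be harmonic off $f(\Tb)$, and satisfy
$u_\xi\circ f=\xi$ on $\Tb$. Its energy $\|\xi\|_{\rm CM}^2$ is the squared
Cameron--Martin norm for the law of $\xi$. For $u=P\psi_1+u_\xi+kR\arg$, we compute
\[
\lim_{\eps\to0}\Big(\frac1{2\pi}\int_{\eps<|z|<1}|du|^2+R^2k^2\log\eps\Big)
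\]
in two ways. The three terms of $u$ are orthogonal in the limit. On the other hand,
$u\circ f=P\psi_2+kR\arg$ on $\Db$. Hence
\[
I(\psi_1)+\|\xi\|_{\rm CM}^2=I_f+I(\psi_2)+R^2k^2\log|f'(0)| ,
\]
that is, $2I(\psi_2)+q_f=\|\xi\|^2_{\rm CM}-R^2k^2\log|f'(0)|$. This last identity extends
by continuity to distributions $\psi_1$. The Gaussian fact now gives
\[
|f'(0)|^{\frac{R^2k^2}2}\,\Pb(\d\psi_2\mid\psi_1)=Ce^{-q_f/2}\,\m(\d\psi_2).
\]
In particular, the transition kernel $\Pb_\ell$ from $\phi_0$ to $\phi_\ell$ is a constant
multiple of $e^{-q_\ell/2}\m$. With \eqref{qf} and \eqref{jac}, we get
\begin{equation}\label{law}
|f'(0)|^{\frac{R^2k^2}2}\,\m(\d\psi_1)\Pb(\d\psi_2\mid\psi_1)
=C'e^{-\frac{R^2k^2\ell}2}e^{\frac{q_1+q_2}2}\,\m(\d\psi_1')\Pb_\ell(\d\psi_2'\mid\psi_1').
\end{equation}

\emph{Step 3: conclusion.} Given $\psi_1$ and $\psi_2$, the field $\phi\circ\Psi$ is
$h+kR\theta$ plus a Dirichlet GFF on $\Cc_\ell$, where $h$ has boundary values
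$\psi_1',\psi_2'$. The conditional expectation of
$\prod_j\eps^{-\beta^2/2}e^{\i\beta\phi_\eps(\Psi(x_j))}$ is thus
\[
Z(\bx)\prod_j|\Psi'(x_j)|^{-\beta^2/2}e^{\i\beta Rk\theta_j}.
\]
As $2-\beta^2/2=-\beta Q$, the positive factors attached to $x_j$ combine into
$e^{-\beta Q\eta(x_j)}$.

By \eqref{jac}, $(U_jF)(\psi_j')=J_j^{-1/2}e^{q_j/2}F(\psi_j)$ defines a unitary operator.
These operators account for the factor $e^{(q_1+q_2)/2}$ in \eqref{law}. Finally, write
$\psi_j'=c_j'+\varphi_j'$. The variable $N$ is affine in $(\psi_1',\psi_2')$ and does not
change when the same constant is added to both. So $QN$ is $b(c_2'-c_1')$ plus a real
function of $(\varphi_1',k)$ plus a real function of $(\varphi_2',k)$. We absorb the last
two phases into $U_1$ and $U_2$.
\end{proof}

In particular $\bT_f(\bx)$ is bounded, with norm at most $C^{s+1}$ when the $x_j$ lie in a
fixed compact subset of $\Ab_f^\circ$. For bounded $\omega$ with compact support in
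$\Ab_f^\circ$, we may thus define
\[
\bT_f[\omega]=\sum_{s\ge0}\frac1{s!}\int\bT_f(\bx)\prod_j\omega(x_j)\,\d\bx,\qquad
\|\omega\|_f^2=\int_{\Cc_\ell}|\omega\circ\Psi|^2e^{-2\beta Q\eta}\delta^{-2a}.
\]

\begin{prop}\label{bounded}
Let $\beta^2<3$. There is $C$, independent of $f$ and $\omega$, such that
\begin{equation}\label{bound}
\|\bT_f[\omega]\|\le\|\bT_f^0\|\exp\big(C\ell+C\|\omega\|_f^2\big).
\end{equation}
The map $\omega\mapsto\bT_f[\omega]$ extends, continuously from $\|\cdot\|_f$ to the
operator norm, to all bounded measurable $\omega$ on $\Ab_f$. We have $\bT_f=\bT_f[-\mu]$.
In particular, $\bT_f$ is bounded and depends holomorphically on $\mu$.
\end{prop}

\begin{proof}
Lemma \ref{lem:fact} and Proposition \ref{key} give
$\|\bT_f[\omega]\|\le C_f\exp(2\ell+C\|\omega\|_f^2)$. The operator $\bK[e^{\i bB_\ell}]$
multiplies $e^{\i\alpha c}$ by $e^{-\ell(\alpha+b)^2/2}$, and some $\alpha\in R^{-1}\Zb$
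satisfies $|\alpha+b|\le\frac1{2R}$. Taking $s=k=0$ in Lemma \ref{lem:fact}, we get
$C_f\le e^{\ell/(8R^2)}\|\bT_f^0\|$. This proves \eqref{bound}.

Apply the Schwarz lemma to $z\mapsto\bT_f[\omega+z\omega']$ with $\|\omega'\|_f=1$. It shows
that $\bT_f[\cdot]$ is Lipschitz on sets bounded for $\|\cdot\|_f$. Since $2a<1$, every
bounded $\omega$ is the $\|\cdot\|_f$-limit of $\omega\mathbf 1_K$ as the compact set $K$
exhausts $\Ab_f^\circ$. For $\omega=-\mu$, Lemma \ref{lem:CG} identifies the limit with
$\bT_f$.
\end{proof}

\begin{prop}\label{semigroup}
If $\beta^2<3$, then $\bT_{f_1}\bT_{f_2}=\bT_{f_1\circ f_2}$ for $f_1,f_2\in\Sc$.
\end{prop}

\begin{proof}
We first show that, on $\Ec$,
\begin{equation}\label{comp}
\bT_{f_1}(\bx)\bT_{f_2}(\by)=\prod_j|f_1'(y_j)|^2\;\bT_{f_1\circ f_2}(\bx,f_1(\by)).
\end{equation}
Let $\phi'=\phi\circ f_1+\i Q\log|zf_1'/f_1|$. The functions $\log|zf_1'/f_1|$ and
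$\arg(f_1/z)$ are harmonic on $\Db$. By the Markov property, $\phi'$ is the harmonic
extension of its boundary values, with winding $k$, plus a Dirichlet GFF independent of
$\phi|_{\Ab_{f_1}}$. By analyticity, \eqref{Tx} remains valid after a smooth complex shift
of the boundary data. The left side of \eqref{comp} is therefore a single expectation, in
which $\bT_{f_2}(\by)$ is evaluated on $\phi'$.

By the chain rule, the prefactor and the argument of $F$ are those of $f_1\circ f_2$. The
average $(\phi\circ f_1)_\eps(y)$ has the same mean, variance and covariances with the
other variables as $\phi_{\eps|f_1'(y)|}(f_1(y))$. So the insertion at $y$ becomes the
insertion at $f_1(y)$ multiplied by $|f_1'(y)|^{\beta^2/2-\beta Q}=|f_1'(y)|^2$. This proves
\eqref{comp}.

Integrating gives
$\bT_{f_1}[\omega_1]\bT_{f_2}[\omega_2]=\bT_{f_1\circ f_2}[\omega_1+\omega_2\circ f_1^{-1}]$
for compactly supported weights. The curve $f_1(\Tb)$ has zero area, so we can pass to the
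limit by Proposition \ref{bounded}.
\end{proof}

\begin{remark}\label{rem:ampl}
Suppose also that $QR\in\Zb$. In the proof of \cite[Proposition 3.1]{XX}, the potential
serves only as a test functional in identities for the free field. Applied to the
insertions in \eqref{Tx}, that computation identifies $\bT_f[-\mu\mathbf 1_K]$ with
$(\sqrt2\pi)^{-1}e^{-c_{\rm L}W(f,g_f)/12}$ times the annulus amplitude, whose potential is
restricted to $K$ and expanded in $\mu$. Proposition \ref{bounded} then removes the cutoff
$K$ in operator norm for $\beta^2<3$. We do not use this remark below.
\end{remark}

\section{Virasoro generators and the Feynman--Kac formula}\label{s:FK}

From now on $\beta^2<3$. Let $v\in\Bc_\eps$ be Markovian, with flow $f_t$, and put
$\varrho(\theta)=\Re\sum_{n\ge0}v_ne^{\i n\theta}>0$. We call a constant \emph{uniform} if
it depends on $v$ only through $\eps$, an upper bound for $\|v\|_{\Bc_\eps}$ and a positive
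lower bound for $\varrho$.

\subsection{The free case}

\begin{lem}\label{free}
On $\Pc$ we have $\partial_t\bT_{f_t}^0=-\bH_v^0\bT^0_{f_t}$. The semigroup $\bT^0_{f_t}$ is
strongly continuous and analytic, and $\|\bT_{f_t}^0\|\le e^{Ct}$ with $C$ uniform.
\end{lem}

\begin{proof}
The generator is computed as in \cite{BGKRV,XX}. Differentiate at $t=0$ the mean of the
argument of $F$ in \eqref{Tf} and its covariance \eqref{cov}. The coefficients of $v_n$
are, respectively,
\[
-\sum_{m\ge1}m\varphi_mz^{m+n}-\tfrac\i2(nQ-kR)z^n,\qquad
\tfrac12\sum_{m\ge1}(z^{n+m}z'^{-m}+z^{-m}z'^{n+m})+\tfrac12\sum_{j=0}^nz^jz'^{n-j}.
\]
So the coefficient of $-v_n$ in $\partial_t|_{t=0}\bT^0_{f_t}$ is
\[
\sum_{m\ge1}\big(m\varphi_m-\tfrac12\partial_{-m}\big)\partial_{m+n}
+\tfrac\i2(nQ-kR)\partial_n-\tfrac14\sum_{j=0}^n\partial_j\partial_{n-j}
+\tfrac{R^2k^2-Q^2}4\mathbf 1_{n=0}=\bL_n^0 .
\]
Likewise the coefficient of $-\overline{v_n}$ is $\wt\bL_n^0$. The semigroup law gives the
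first claim.

We now bound $\Re\bH_v^0$ from below, by a sum of squares as in \cite{FE}. Let
$\ba_n=\bA_n+\frac Q2\mathbf 1_{n=0}$ and $\bS_n=\sum_m\wick{\ba_{n-m}\ba_m}$. Then
\[
\bS_n^*=\bS_{-n},\qquad \bL^0_n=\bS_n+nQ\bA_n-\tfrac{Q^2}4\mathbf 1_{n=0},\qquad
\Lambda=1+\bS_0+\wt\bS_0 .
\]
For a function $p=\sum p_ne^{\i n\theta}$, write $\bS(p)=\sum p_n\bS_n$. The real part of
the form $\sum_{n\geq0} v_n\bS_n$ is $\bS(\varrho)$. Take $m_0>0$ with $\varrho\ge2m_0$, and
set $g=\sqrt{\varrho-m_0}$ and $\bB_j=\sum_ng_n\ba_{j+n}$. Then $\bB_j^*=\bB_{-j}$ and
$\bS(g^2)=\sum_{j\in\Zb}\wick{\bB_{-j}\bB_j}$ as forms on $\Pc$. The terms $j$ and $-j$ are
equal, and for $j\ge0$,
\[
\la\wick{\bB_{-j}\bB_j}F,F\ra=\|\bB_jF\|^2-\tfrac12\sum_{n>0}n|g_{j+n}|^2\|F\|^2 .
\]
Since $g$ is smooth, the negative terms are summable over $j\geq0$. Thus
$\bS(\varrho)\ge m_0\bS_0-C$, and the antiholomorphic part is treated in the same way. The
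terms $nQ\bA_n$ and $nQ\wt\bA_n$ contribute at most $C\|\Lambda^{1/2}F\|\|F\|$. Hence
\begin{equation}\label{qei}
\Re\la\bH_v^0F,F\ra\ge\tfrac{m_0}2\la\Lambda F,F\ra-C\|F\|^2,\qquad F\in\Pc,
\end{equation}
with $C$ uniform.

By \eqref{qei} and \eqref{formbound}, the numerical range of $\bH_v^0+C$ on $\Pc$ lies in a
sector $|\arg z|\le\theta_0<\frac\pi2$. The space $\Pc$ is a union of finite-dimensional
invariant subspaces. On each of them, $e^{-z(\bH^0_v+C)}$ is a contraction for
$|\arg z|\le\frac\pi2-\theta_0$. The remaining claims follow by density.
\end{proof}

\subsection{The Liouville case}

We use Kato's criterion \cite{Kato} in the following form. A strongly continuous semigroup
$U(t)$ is analytic if and only if there are $c_0,t_0>0$ such that
$\|u+U(t)u\|\ge c_0\|u\|$ for all $u$ and all $0<t<t_0$.

\begin{prop}\label{analytic}
As $t\to0$, $\|\bT_{f_t}-\bT_{f_t}^0\|=O(t^{1/2-a})$. The semigroup $\bT_{f_t}$ is strongly
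continuous and analytic. For fixed $\mu$, $\|\bT_{f_t}\|\le Ce^{Ct}$ with $C$ uniform.
\end{prop}

\begin{proof}
All constants in this proof are uniform. For small $t$, the maps $f_t$ and $f_t^{-1}$ are
defined near $\Db$ and equal $\id+O(t)$ in $C^1$. On $\Tb$ we have
$e^{-Ct}\le|f_t|\le e^{-t/C}$. Monotonicity of the modulus gives $t/C\le\ell\le Ct$, and the
maximum principle gives $|\chi|\le Ct$.

Let $u$ be the harmonic function on $\Ab_{f_t}$ equal to $0$ on $\Tb$ and to $1$ on
$f_t(\Tb)$. By the maximum principle,
\[
u\ge-\frac{\log|z|}{Ct},\qquad 1-u\ge\frac{\log|f_t^{-1}(z)|}{Ct}.
\]
The first bound is an equality on $\Tb$ and the second on $f_t(\Tb)$. So
$|\nabla u|\ge1/(Ct)$ on both curves. As $u\circ\Psi=\tau/\ell$, we get $|\Psi'|\le C$ on
$\partial\Cc_\ell$. Since $\log|\Psi'|$ is harmonic, this holds on all of $\Cc_\ell$.

It follows that $\eta\le C$. Since $-\beta Q>0$, we obtain $\|1\|_{f_t}^2\le Ct^{1-2a}$. By
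\eqref{bound} and Lemma \ref{free}, $\|\bT_{f_t}\|\le C$ whenever $|\mu|\le t^{a-1/2}$. The
Schwarz lemma in $\mu$ gives the first claim. Strong continuity and Kato's criterion
therefore pass from $\bT^0_{f_t}$ to $\bT_{f_t}$. The bound for large $t$ follows from the
semigroup law.
\end{proof}

We write $e^{-t\bH}$ for $\bT_{e^{-t}\id}$; the notation will be justified below.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Only the trace class property remains. Since $\bT_f=\bT_{f(e^t\cdot)}e^{-t\bH}$ for small
$t>0$, it suffices to treat $e^{-t\bH}$. For large $n$, Proposition \ref{analytic} gives
$\|e^{-t\bH/n}-e^{-t\bH^0/n}\|\le\frac14$. Moreover, $e^{-t\bH^0/n}$ is within $\frac14$ of
an operator of rank at most $e^{C\sqrt n}$. Taking the $n$-th power, we see that
$e^{-t\bH}$ is within $2^{-n}$ of an operator of rank at most $ne^{C\sqrt n}$. Its singular
values are therefore summable.
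\end{proof}

To identify the generator, we use a Ward identity on the annulus. Let $\nu$ be the outward
unit normal of $\Ab_f$, viewed as a complex number.

\begin{lem}[\textbf{Ward identity}]\label{ward}
Let $A=\Ab_f$, $F\in\Pc$ and $n\in\Zb$. Let $\by$ be empty or a single point of
$\Db^\circ\setminus\{0\}$. Then
\begin{equation}\label{VE}
\bV_n\bE_A[\by]F=\int_0^{2\pi}e^{\i n\theta}\bE_A[e^{\i\theta},\by]F\,\d\theta,
\end{equation}
and the convergence in \eqref{abel} is locally uniform in $\by$. Moreover,
\begin{equation}\label{W}
\bL_n\bE_A[\by]F=\bE_A[\by]\bL_n^0F+\sum_{y\in\by}\partial_y\big(y^{n+1}\bE_A[\by]F\big)
-\frac\mu2\int_{f(\Tb)}x^{n+1}\bar\nu\,\bE_A[x,\by]F\,|\d x| .
\end{equation}
The same formula holds for $\wt\bL_n$ and $\wt\bL_n^0$, with $\partial_y$, $y^{n+1}$ and
$x^{n+1}\bar\nu$ conjugated.
\end{lem}

\begin{proof}
Let $z\in\Tb$ and $0<|x_j|\le1$. By \eqref{scale} and \eqref{prod},
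\[
\bV(z)e^{-\eps\bH^0}\bV(\bx)F=e^{-2s\eps}\bV(z,e^{-\eps}\bx)e^{-\eps\bH^0}F .
\]
This tends to $\bV(z,\bx)F$, uniformly when the $x_j$ stay away from $0$. Integration gives
\eqref{VE}.

Next, integrate \eqref{prim} for $\bV(\by,\bx)$ over $\bx\in A^s$. The matrix elements are
continuous. The singularities of their gradients are at worst of the form
$|x-x'|^{\beta^2-1}$, which is uniformly integrable. We may therefore differentiate under the
integral in $y$, and use $\int_A\partial_xp\,\d x=\frac12\int_{\partial A}p\,\bar\nu\,|\d x|$
in each $x_j$. By symmetry in the $x_j$, we obtain \eqref{W} with $\bL_n^0$ on the left and
$\partial A$ in place of $f(\Tb)$. By \eqref{VE}, the contribution of $\Tb$ is
$-\frac\mu2\bV_n\bE_A[\by]F$. Moving it to the left gives \eqref{W}.
\end{proof}

\begin{lem}\label{weak}
Let $t>0$. For every $F\in\Hc$ and $n\in\Zb$, the vector $\bL_ne^{-t\bH}F\in\Pc^*$ is well
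defined, and
\[
|\la\bL_ne^{-t\bH}F,G\ra|\le C_{t,G}(1+|n|)^2\|F\|,\qquad G\in\Pc .
\]
The same holds for $\wt\bL_n$.
\end{lem}

\begin{proof}
The bound for $\bL_n^0$ follows from \eqref{formbound}, since $(\bL_n^0)^*$ changes the level
by $n$.

For $\bV_n$, take $F\in\Pc$, $z\in\Tb$, $0<\eps\le1$, and allow $t\ge0$. Put
$\ell=1+\eps+t$ and $A=\{e^{-\ell}\le|x|\le e^{-1-\eps}\}$. By \eqref{prod} and
\eqref{scale},
\[
\la\bV(z)e^{-\eps\bH^0}e^{-t\bH}F,G\ra=e^{-2}\la\bE_A[z/e]\,e^{-\ell\bH^0}F,e^{\bH^0}G\ra .
\]
Apply Lemmas \ref{lem:CG} and \ref{lem:fact} with $f=e^{-\ell}\id$. The point $z/e$
corresponds to $x=(1,\arg z)\in\Cc_\ell$, and $\delta(x)=\min(1,\eps+t)$. By \eqref{Z}, the
extra insertion at $x$ replaces $Z[\omega]$ by
\[
\rho(x)^{-\beta^2/2}e^{\i\beta h(x)}\,Z\big[\omega\,e^{-\beta^2G(x,\cdot)}\big].
\]
The new weight is at most $|\omega|$ in modulus. Exhaust $A^\circ$ by compact sets and use
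Proposition \ref{key}. We get
\[
|\la\bV(z)e^{-\eps\bH^0}e^{-t\bH}F,G\ra|\le C_{t,G}\min(1,\eps+t)^{-\beta^2/2}\|F\| .
\]
For $t=0$, this shows that at fixed $\eps$ the series in \eqref{abel} converges for all
$u\in\Hc$ and is continuous in $u$. For $t>0$, it shows that the functionals
$F\mapsto\la\bV_ne^{-\eps\bH^0}e^{-t\bH}F,G\ra$ are bounded uniformly in $\eps$ and $n$. They
converge on $\Pc$ by \eqref{VE}, and hence on $\Hc$.
\end{proof}

We also need to differentiate matrix elements. Let $t\mapsto g_t$ be a $C^1$ path in some
$\Sc\cap\Bc_\eps$, and let $F\in\Pc$. By Lemma \ref{lem:CG}, the coefficients of $\bT_{g_t}F$
are built from $\bT^0_{g_t}$ and from integrals of continuous functions over powers of the
moving domain $A=\Ab_{g_t}$. They are thus $C^1$ in $t$, and in $\Pc^*$,
\begin{equation}\label{had}
\partial_t\bT_{g_t}F=\bE_A\,\partial_t\bT^0_{g_t}F
-\mu\int_{g_t(\Tb)}\Re\big(\dot g_t(g_t^{-1}(x))\,\bar\nu\big)\,\bE_A[x]\bT^0_{g_t}F\,|\d x| .
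\end{equation}
The right side depends only on $(g_t,\dot g_t)$ and is real-linear in $\dot g_t$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $g\in\Sc$, then $f_t^{-1}\circ g\in\Sc$ for small $t$. By the semigroup law, $\Dc$ is
therefore the increasing union of the spaces $\bT_{f_t}\Hc$ as $t\downarrow0$. This holds for
every Markovian $v$, and in particular $\Dc=\bigcup_{t>0}e^{-t\bH}\Hc$. So $\Dc$ is a dense
subspace.

Let $-\bG_v$ be the generator of $\bT_{f_t}$. By analyticity, $\bG_v\bT_{f_t}$ is bounded for
$t>0$. Hence $\Dc$ lies in the domain of $\bG_v$. For $g\in\Sc$ and small $t$,
\begin{equation}\label{reg}
\bG_v\bT_g=\bT_{f_t}\,(\bG_v\bT_{f_t})\,\bT_{f_{2t}^{-1}\circ g}.
\end{equation}
So $\bG_v\bT_g$ is bounded and $\bG_v\Dc\subset\Dc$. The space $\Dc$ is dense and invariant
under the semigroup, so it is a core for $\bG_v$ \cite[Proposition II.1.7]{EN}.

It remains to prove that $\bG_v=\bH_v$ on $\Dc$. Let $g=e^{-t_0}\id$, $A=\Ab_g$, $F\in\Pc$ and
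$F'=\bT_g^0F$. Apply \eqref{had} to $g_t=f_t\circ g$ at $t=0$. With Lemma \ref{free}, this
gives
\[
\bG_v\bT_gF=\bE_A\bH_v^0F'+\mu\int_{g(\Tb)}\Re(v\bar\nu)\,\bE_A[x]F'\,|\d x| .
\]
Multiply \eqref{W} by $v_n$, multiply its conjugate version by $\overline{v_n}$, and sum over
$n\ge0$. We find that the right side equals $\bH_v\bE_AF'=\bH_v\bT_gF$. By Lemma \ref{weak} and
the exponential decay of $v_n$, the identity extends to all $F\in\Hc$.

The rate of convergence follows from Proposition \ref{analytic}, on letting $\gamma^2$ approach
$\min(\beta^2,2)$ in \eqref{gamma}.
\end{proof}

\begin{remark}\label{rem:comp}
Let $\beta^2<2$. By \cite[Lemma 4.6]{XX}, the potential is form bounded relative to $\Lambda$
with relative bound zero. Together with \eqref{qei}, this shows that the form of $\bH_v$ is
closed and sectorial on the form domain of $\bH^0$, for every Markovian $v$. This form domain
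contains $\Dc$ by \cite[Theorem 1.1(3)]{XX}, and on it \eqref{abel} agrees with the form
definition of $\bV_n$. The operator associated with the form thus extends $\bG_v$. Both
generate semigroups, so they coincide.
\end{remark}

\section{Continuity and differentiability}\label{s:diff}

\begin{lem}\label{local}
The map $f\mapsto\|\bT_f\|$ is locally bounded on $\Sc\cap\Bc_\eps$. For $t>0$, the map
$w\mapsto\bH_we^{-t\bH}$ is bounded and real-linear from $\Bc_\eps$ to the bounded operators on
$\Hc$.
\end{lem}

\begin{proof}
Fix $f_0\in\Sc\cap\Bc_\eps$ and small $t,\eps'>0$. For $f$ near $f_0$, write
$f=f_0(e^t\cdot)\circ g$. The map $g=e^{-t}f_0^{-1}\circ f$ is close to $e^{-t}\id$ in
$\Bc_{2\eps'}$. Its Koenigs function $\Phi=\lim_ng'(0)^{-n}g^{\circ n}$ is then close to $\id$
in $\Bc_{2\eps'}$, and $\Phi\circ g=g'(0)\Phi$. So $g$ is the flow at time $t$ of
\[
v=t^{-1}\log g'(0)\;\Phi/\Phi',
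\]
which is close to $-z$ in $\Bc_{\eps'}$. The uniform bound in Proposition \ref{analytic}
controls $\|\bT_g\|$, and hence $\|\bT_f\|$.

Every $w\in\Bc_\eps$ is the difference of the Markovian fields $w-Mz$ and $-Mz$, for large $M$.
So $\bH_we^{-t\bH}$ is bounded, by \eqref{reg}. Its matrix elements are continuous in $w$ by
Lemma \ref{weak}. The closed graph theorem gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $u=e^{-t\bH}F$ with $t>0$, and let $F,G\in\Pc$. By \eqref{had}, the function
$f\mapsto\la\bT_fu,G\ra=\la\bT_{f(e^{-t}\cdot)}F,G\ra$ is $C^1$ along $C^1$ paths. Its derivative
is real-linear in the velocity $v$. Suppose that $w=v/f'$ is Markovian, with flow $g_\tau$. The
path $f\circ g_\tau$ has initial velocity $v$, so Theorem \ref{main} gives
\begin{equation}\label{weakder}
D_v\la\bT_fu,G\ra=-\la\bT_f\bH_{v/f'}u,G\ra .
\end{equation}
By linearity, this holds for all $v$.

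Work near a fixed $f_0$, and write $\hat f=f(e^t\cdot)$ and $\hat v=v(e^t\cdot)$. Choose $t$ and
$\eps'$ so small that $\hat f\in\Sc\cap\Bc_{\eps'}$ and that $(f,v)\mapsto\hat v/\hat f'$ is
smooth with values in $\Bc_{\eps'}$. Since $\bT_f=\bT_{\hat f}e^{-t\bH}$, formula \eqref{weakder}
gives $D_v\la\bT_fF,G\ra=\la\bB(f,v)F,G\ra$, where
\[
\bB(f,v)=-\bT_{\hat f}\,\big(\bH_{\hat v/\hat f'}\,e^{-t\bH}\big).
\]
By Lemma \ref{local}, $\|\bB(f,v)\|\le C\|v\|_{\Bc_\eps}$ near $f_0$. For matrix elements, we have
\[
\bT_{f+v}-\bT_f=\int_0^1\bB(f+\tau v,v)\,\d\tau .
\]
Thus $f\mapsto\bT_f$ is locally Lipschitz in operator norm, for every $\eps$.

Suppose that this map is $C^m$ in operator norm for every $\eps$. Then $f\mapsto\bB(f,\cdot)$ is
$C^m$ by Lemma \ref{local}, so $f\mapsto\bT_f$ is $C^{m+1}$. By induction it is $C^\infty$. The
factorization $\bT_f=\bT_{\hat f}e^{-t\bH}$ gives smoothness in trace norm. Finally, both sides of
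\eqref{weakder} are now continuous in $F\in\Hc$. This gives the formula for the differential on
$\Dc$.
\end{proof}

\section{Commutation relations}\label{s:vir}

Let $r=e^{-t}<1$ and $\bE=\bE_{\{r\le|x|\le1\}}$, so that $e^{-t\bH}=\bE\,r^{\bH^0}$ on $\Pc$. Write
$\oint p(y)=r^2\int_0^{2\pi}p(re^{\i\theta})\,\d\theta$. On the inner circle $\nu=-y/r$, and
\eqref{W} becomes
\begin{equation}\label{round}
\bL_n\bE F=\bE\bL_n^0F+\frac\mu2\oint y^n\bE[y]F,\qquad
\wt\bL_n\bE F=\bE\wt\bL_n^0F+\frac\mu2\oint\bar y^n\bE[y]F,\qquad F\in\Pc .
\end{equation}

\begin{lem}\label{inv}
For $n\in\Zb$ and $t>0$, there are $t'>0$ and a bounded operator $\bB$ such that
$\bL_ne^{-t\bH}=e^{-t'\bH}\bB$. The same holds for $\wt\bL_n$.
\end{lem}

\begin{proof}
Let $n\ge0$. The operators $\bL_n$ and $\wt\bL_n$ are linear combinations of the $\bH_v$ for the
Markovian fields $-z$, $-z-\frac12z^{n+1}$ and $-z-\frac\i2z^{n+1}$. The claim follows from
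\eqref{reg}, because each $\bT_f$ equals $e^{-t'\bH}\bT_{e^{t'}f}$ for small $t'$.

For negative indices we use duality. By \eqref{scale},
\[
\big(\bV(\bx)r^{\bH^0}\big)^*=\prod_j\frac{r^2}{|x_j|^4}\;\bV^\dagger(r/\bar\bx)\,r^{\bH^0}.
\]
The map $x\mapsto r/\bar x$ preserves the annulus and has Jacobian $r^2/|x|^4$. Hence
\[
(e^{-t\bH})^*=e^{-t\bH^\dagger},\qquad
\big(r^2\bE[re^{\i\theta}]r^{\bH^0}\big)^*=\bE^\dagger[e^{\i\theta}]r^{\bH^0}.
\]
Insert this in \eqref{round}, and use \eqref{VE} and $\bL^0_{-n}r^{\bH^0}=r^{-n}r^{\bH^0}\bL_{-n}^0$.
We obtain
\[
\la\bL_{-n}e^{-t\bH}F,G\ra=e^{nt}\la F,\bL_n^\dagger e^{-t\bH^\dagger}G\ra,\qquad F,G\in\Pc .
\]
For $n\ge0$, this extends to $F\in\Hc$ by Lemma \ref{weak} and the first part of the proof. It
gives
\[
\bL_{-n}e^{-t\bH}=e^{nt}\,e^{-t\bH/2}\big(\bL_n^\dagger e^{-t\bH^\dagger/2}\big)^* .
\]
The argument for $\wt\bL_{-n}$ is the same.
\end{proof}

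\begin{proof}[Proof of Theorem \ref{vir}]
By Lemma \ref{inv}, the generators preserve $\Dc$, and any product of generators applied after
$e^{-t\bH}$ is a bounded operator. It is thus enough to check the relations on the vectors $\bE F$
with $F\in\Pc$. Apply \eqref{W} to the right side of \eqref{round}:
\begin{align*}
\bL_m\bL_n\bE F={}&\bE\bL_m^0\bL_n^0F+\frac\mu2\oint y^n\partial_y\big(y^{m+1}\bE[y]F\big)\\
&+\frac\mu2\oint\bE[y]\big(y^m\bL_n^0F+y^n\bL_m^0F\big)+\frac{\mu^2}4\oint\!\oint x^my^n\bE[x,y]F .
\end{align*}
The second line is symmetric in $m$ and $n$. For any $C^1$ function $p$,
\[
y^n\partial_y(y^{m+1}p)-y^m\partial_y(y^{n+1}p)=(m-n)y^{m+n}p .
\]
Therefore
\[
[\bL_m,\bL_n]\bE F=\bE[\bL_m^0,\bL_n^0]F+(m-n)\frac\mu2\oint y^{m+n}\bE[y]F .
\]
The free relations and \eqref{round} give the first relation of the theorem. The proof for the
$\wt\bL_n$ is identical.

In the mixed case, the same cancellations leave
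\begin{align*}
[\bL_m,\wt\bL_n]\bE F&=\frac\mu2\oint\Big(\bar y^n\partial_y\big(y^{m+1}\bE[y]F\big)
-y^m\partial_{\bar y}\big(\bar y^{n+1}\bE[y]F\big)\Big)\\
&=\frac\mu2\oint(y\partial_y-\bar y\partial_{\bar y})\big(y^m\bar y^n\bE[y]F\big).
\end{align*}
This vanishes, because $y\partial_y-\bar y\partial_{\bar y}=-\i\partial_\theta$.
\end{proof}

\appendix
\section{GMC estimates on the cylinder}\label{s:app}

Let $\gamma^2<2$, and let $g$ be a bounded complex function with compact support in the cylinder.
The imaginary GMC $M(g)=\int g\,\wick{e^{\i\gamma Y}}$ is the common $L^2$ limit of the circle average
and white noise regularizations \cite{LRV15,JSW}. The next lemma is the martingale bound of
\cite{LRV23} and \cite[Proposition 5.3]{GKR}, with a constant that does not depend on the length of
the cylinder.

\begin{lem}\label{mart}
We have $\Eb[e^{\Re M(g)}]\le\exp\big(\|g\|_{L^1}+C_\gamma\|g\|_{L^2}^2\big)$.
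\end{lem}

\begin{proof}
Extend $Y$ by stationarity to $\Rb\times\Rb/2\pi\Zb$. Its covariance is
$2\pi\int_0^\infty e^{u\Delta}\Pi\,\d u$, where $\Pi$ projects onto the functions with zero angular
mean. Realize it as the limit, as $u\to0$, of
$Y^u=\sqrt{2\pi}\int_u^\infty e^{u'\Delta/2}\Pi\,\d W_{u'}$, where $W$ is a cylindrical Brownian motion.
Since $\sum_{n\ne0}e^{-n^2u}\le\sqrt{\pi/u}$, the pointwise variance of $Y^u$ satisfies
\[
\sigma_u^2=\int_u^\infty(4\pi u')^{-1/2}\sum_{n\ne0}e^{-n^2u'}\,\d u'\le\tfrac12\log_+\tfrac1u+C .
\]
As $u$ decreases from $\infty$ to $0$, the process $\Re\int g\,e^{\i\gamma Y^u+\gamma^2\sigma_u^2/2}$ is a
continuous martingale going from $\Re\int g$ to $\Re M(g)$. We have
$\|e^{u\Delta}\Pi\|_{L^2\to L^2}\le e^{-u}$. So its total quadratic variation is at most
\[
2\pi\gamma^2\|g\|_{L^2}^2\int_0^\infty e^{-u}e^{\gamma^2\sigma_u^2}\,\d u ,
\]
which is finite because $\gamma^2<2$. The exponential martingale and Fatou's lemma give the result.
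\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $\bK=\bK[\,|Z[\omega]|\,]$, which is a bounded operator.

\emph{Step 1: a chain of cylinders.} By reversibility, $\bK^*$ is the operator of the same form with
$\omega$ reflected by $\tau\mapsto\ell-\tau$. Cut $\Cc_{2n\ell}$ into $2n$ copies of $\Cc_\ell$. Extend
$\omega$ to them by using the reflected and the original weight alternately. Define $h,\rho,\delta$
separately on each copy, and let $Z_j$ be the variable \eqref{Z} of the $j$-th copy. For bounded $F$, the
Markov property and the Cauchy--Schwarz inequality give
\begin{equation}\label{chain}
\la(\bK^*\bK)^nF,F\ra\le2\pi R\,\|F\|_\infty^2\,\sup_c\,\Eb\Big[\prod_{j=1}^{2n}|Z_j|^2\Big]^{1/2}.
\end{equation}

\emph{Step 2: lowering the charge.} Expand $\prod_jZ_j\overline{Z_j}$ by \eqref{Z}. The expansion converges
absolutely, because $\omega$ is bounded and supported away from the cuts. The only random factor in each
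term is $e^{\i\beta S}$, where $S$ is a finite sum of values of $h$ with signs $\pm1$. The variable $S$ is
Gaussian, and it is centered when $c=0$. Since $\gamma^2\le\beta^2$,
\[
|\Eb[e^{\i\beta S}]|=e^{-\frac{\beta^2}2\operatorname{Var}S}\le e^{-\frac{\gamma^2}2\operatorname{Var}S}
=\Eb_{c=0}[e^{\i\gamma S}] .
\]
Replace $\omega$ by $|\omega|$, and bound each factor $e^{-\beta^2G}$ by $1$. The series can then be resummed:
\[
\Eb\Big[\prod_j|Z_j|^2\Big]\le
\Eb_{c=0}\Big[\exp\Big(2\int_{\Cc_{2n\ell}}|\omega|\,\rho^{-\beta^2/2}\cos(\gamma h)\Big)\Big].
\]

\emph{Step 3: undoing the conditioning.} Take $c=0$. Given the field on the circles $\tau=j\ell$, the field
$\phi-h$ is a Dirichlet GFF on each copy. Hence, for small $\eps$,
\[
\Eb\big[\eps^{-\gamma^2/2}e^{\i\gamma\phi_\eps(x)}\mid h\big]=\rho(x)^{-\gamma^2/2}e^{\i\gamma h(x)} .
\]
Also $\Eb[Y_\eps^2]=-\log\eps+o(1)$. So the exponent in Step 2 equals $\Eb[\Re M(g)\mid h]$, where
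$g=2|\omega|\rho^{-a}e^{\i\gamma B_\tau}$. Apply Jensen's inequality, and then Lemma \ref{mart} conditionally on
$B$. With $p=|\omega|\delta^{-a}$ on $\Cc_\ell$, we get
\[
\Eb\Big[\prod_j|Z_j|^2\Big]\le\Eb[e^{\Re M(g)}]\le\Gamma^{4n},\qquad
\Gamma:=\exp\big(\|p\|_{L^1}+2C_\gamma\|p\|_{L^2}^2\big).
\]

\emph{Step 4: conclusion.} By \eqref{chain}, $\la(\bK^*\bK)^nF,F\ra\le C_F\Gamma^{2n}$ for all $n$. So the
spectral measure of $F$ for $\bK^*\bK$ is supported in $[0,\Gamma^2]$. Bounded functions are dense in $\Hc_0$,
and hence $\|\bK\|\le\Gamma$. Finally,
$\|p\|_{L^1}\le\sqrt{2\pi\ell}\,\|p\|_{L^2}\le2\ell+\|p\|_{L^2}^2$.
\end{proof}

\end{document}
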